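# Beyond the Intensity Map – Optimal Cross-Correlation of the Compact-Binary Gravitational-Wave Background with Galaxies

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well the cross-correlation between galaxies and the stochastic gravitational-wave background (SGWB) of compact binaries can be measured from sky maps in a finite observing time. Existing forecasts add up the flux in each pixel, usually after discarding nearby or loud mergers. We instead exponentiate the map of each time segment before summing. We derive the mean and covariance of the result exactly, including blended mergers and Gaussian map noise, and prove that it reaches the information limit as the segments shorten. For a scale-free population we obtain this limit in closed form. With a ΛCDM power spectrum, an ordinary intensity map then retains at most 59% of the information under a flux cut and at most 49% under a distance cut, for any distribution of binaries and any position of the cut. The optimal estimator therefore shortens the required observing time by a factor of at least 1.7. In an expanding universe dominated by shot noise, the gain on the astrophysical kernel of a redshift shell grows at least linearly with its distance. We also show that the neutron-star amplitude predicted from the *Euclid* Flagship catalogue lies below the value for a non-evolving merger rate. All results are analytic.

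## I. Introduction

Ground-based gravitational-wave (GW) detectors have recorded hundreds of compact binary mergers [1]. These comprise binary black holes (BBH), binary neutron stars (BNS) and mixed systems. Their superposition forms an SGWB, on which upper limits continue to tighten [2].

Mergers occur in galaxies, so this background traces large-scale structure [3, 4]. Their small number also produces strong shot noise [5]. Cross-correlation with a wide galaxy survey such as *Euclid* reduces the impact of this noise and probes the astrophysical kernel, which describes GW emission as a function of redshift [6, 7]. Searches have so far set upper limits [8].

Yang et al. [9] predicted the amplitude and angular spectra of the background from the *Euclid* Flagship catalogue. They fitted a three-parameter Gaussian kernel, assuming a search without temporal shot noise or detector noise. Alonso et al. [7] had included shot noise, removed mergers within a cutoff distance, and optimized the galaxy weights to obtain a best-case forecast. The most complete forecast we know of is that of Bertrand-Delgado et al. [10]. It uses a flux cut, tomographic galaxy bins and Gaussian detector noise, and finds a signal-to-noise ratio above five after two years with three third-generation interferometers. In all these analyses the GW map is a sum of fluxes.

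Several of our tools have precedents. Cheng et al. [11] showed that a nonlinear function of voxel intensity can trace density better than the intensity itself. Laplace functionals are standard in confusion analysis [12], and one-point cross-correlations have been proposed for line-intensity maps [13]. Non-Gaussian searches for the isotropic SGWB [14] were recently unified through the characteristic function [15]. Time segments have been used to remove the shot-noise bias of the auto-spectrum [16].

In this paper we optimize over all ways of processing the GW maps. To our knowledge, the closed-form limit (IV.3), the population-independent bounds (IV.6) and (IV.10), and the gains (V.6) and (V.7) are new.

Section II defines the data and the figure of merit. Section III constructs the estimator and proves its optimality. Section IV compares it with intensity maps for a scale-free population. Section V gives estimates for the population of [9], and Section VI discusses their scope.

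## II. Modelling Maps and Cross-correlations

Let $\delta(\mathbf x)$ be the overdensity of galaxies, each weighted by its merger rate. We take it to be known from the survey. Given $\delta$, the mergers observed in a time $T$ form a Poisson process of comoving density

$$
n(r)\,[1+\beta\,\delta(\mathbf x)],\qquad n=\frac{T\,\mathcal R(z)}{1+z},\tag{II.1}
$$

where $\mathcal R$ is the source-frame rate density and $r=|\mathbf x|$.

The fiducial value is $\beta=1$, and detecting the cross-correlation means rejecting $\beta=0$. If $\delta$ is restricted to one redshift shell, $\beta$ is the bias-weighted kernel of that shell in units of its fiducial value. No functional form of the kernel is needed. We hold the isotropic flux counts fixed, so only the cross-correlation constrains $\beta$.

Each merger deposits a time-integrated flux $S>0$. For the inspiral spectrum, which also underlies the kernel of [9],

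$$
S=\frac{\mathcal E}{D^2},\qquad D=r(1+z)^{1/6},\qquad \mathcal E\propto\mathcal M^{5/3}\Theta,\qquad \Theta=\tfrac5{16}(1+6\cos^2\iota+\cos^4\iota).\tag{II.2}
$$

Here $\mathcal M$ is the chirp mass and $\iota$ the inclination. Angle brackets denote averages over the distribution of $\mathcal E$, which we take to be independent of position. Section III does not need Eq. (II.2).

We divide the footprint into $N_{\rm pix}$ pixels of solid angle $\omega$, and the run into $M$ equal segments. The data in pixel $p$ and segment $a$ are

$$
X_{pa}=\sum_{i\in(p,a)}S_i+\xi_{pa}.\tag{II.3}
$$

As in [10], the noise $\xi$ is Gaussian, independent of the signal, and independent between segments. Its covariance is $N_{pp'}/M$ per segment.

For any statistic $Q$ we define the information

$$
F[Q]=\left.\frac{(\partial_\beta\,\mathbb E Q)^2}{\operatorname{Var}Q}\right|_{\beta=0},\tag{II.4}
$$

where $\mathbb E$ averages over mergers and noise at fixed $\delta$. An overbar denotes a further average over $\delta$. For a cross-spectrum, $\bar F$ is the usual squared signal-to-noise ratio in the noise-dominated regime.

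We call a map *additive* if it has the form $X_p=\sum_{i\in p}w(r_i,\mathcal E_i)$. An intensity map has $w=S$, with $w=0$ for discarded mergers. Every linear combination of tomographic cross-spectra has the form $Q=\sum_pc_pX_p$, with $c_p$ built from the galaxies. Without detector noise the pixels are independent, and the Cauchy–Schwarz inequality gives

$$
\max_cF[Q]=\sum_p\frac{(\partial_\beta\mathbb EX_p)^2}{\operatorname{Var}X_p}.\tag{II.5}
$$

Detector noise can only lower this value. Bounds on Eq. (II.5) therefore cover every choice of galaxy weights and redshift bins.

## III. Method: Exponentiating Segment Maps

### A. The information limit

Let $\nu_p(dS)$ be the mean number of mergers in pixel $p$ with flux in $dS$ at $\beta=0$. Let $h_p(S)$ be the mean of $\delta$ over the possible positions of such a merger. By the mapping theorem [17], the list of pixels and fluxes is a Poisson process of intensity $(1+\beta h_p)\nu_p$. Its score at $\beta=0$ is

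$$
U=\sum_ih_{p_i}(S_i)-\sum_p\int h_p\,d\nu_p .
$$

The arrival times and the noise do not depend on $\beta$. Hence $\partial_\beta\mathbb EQ=\operatorname{Cov}(Q,U)$ for any finite-variance statistic of the maps, and

$$
F[Q]\le\operatorname{Var}U=\sum_p\int h_p^2\,d\nu_p\equiv F_*.\tag{III.1}
$$

This is the Cramér–Rao bound of the problem. It applies to every estimator based on the data (II.3).

### B. Exponentiated maps

For $t>0$ define

$$
Y_{p,t}=\sum_{a=1}^M\left[1-\frac{e^{-tX_{pa}}}{L_p(t)}\right],\qquad L_p(t)=\mathbb E\,e^{-tX_{pa}}\big|_{\beta=0}.\tag{III.2}
$$

As $t\to0$, $Y_{p,t}/t$ becomes the mean-subtracted intensity map. At finite $t$ the contribution of a loud merger saturates, so no merger has to be identified or removed.

Write $\psi_t(S)=1-e^{-tS}$. Campbell's theorem [17] and the Gaussian moment formula give

$$
M\ln\mathbb E\,e^{-\sum_pt_pX_{pa}}=-\sum_p\int\psi_{t_p}(1+\beta h_p)\,d\nu_p+\frac12\sum_{pp'}t_pt_{p'}N_{pp'}.
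$$

We now use the independence of the segments and the identity

$$
\psi_t+\psi_{t'}-\psi_{t+t'}=\psi_t\psi_{t'}.\tag{III.3}
$$

At $\beta=0$ they yield

$$
\partial_\beta\mathbb EY_{p,t}=\int\psi_th_p\,d\nu_p,\tag{III.4}
$$

$$
\operatorname{Cov}(Y_{p,t},Y_{p',t'})=M\left(e^{\Sigma/M}-1\right),\qquad
\Sigma=\delta_{pp'}\int\psi_t\psi_{t'}\,d\nu_p+tt'N_{pp'}.\tag{III.5}
$$

These expressions are exact for any $M$, any noise level and any number of mergers per segment.

### C. Reaching the limit

Take a finite combination $Q=\sum c_{p,t}Y_{p,t}$ with $\sum_tc_{p,t}\,t=0$ in every pixel, and set $\phi_p=\sum_tc_{p,t}\psi_t$. The constraint cancels the noise term in Eq. (III.5) at leading order in $1/M$, so

$$
F[Q]=\frac{\left(\sum_p\int\phi_ph_p\,d\nu_p\right)^2}{\sum_p\int\phi_p^2\,d\nu_p+O(1/M)}.\tag{III.6}
$$

It remains to show that the allowed $\phi_p$ are dense in $L^2(\nu_p)$. By Eq. (III.3), they include every product $\psi_t\psi_{t'}$. Suppose $u\in L^2(\nu_p)$ is orthogonal to all these products, and fix $t_0>0$. We have

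$$
\psi_{t_0}^2\,e^{-tS}=\psi_{t_0}\psi_{t_0+t}-\psi_{t_0}\psi_t ,
$$

so the finite signed measure $u\,\psi_{t_0}^2\,\nu_p$ has a vanishing Laplace transform. This measure is therefore zero. Since $\psi_{t_0}>0$, it follows that $u=0$.

We can thus choose $\phi_p$ arbitrarily close to $h_p$, and Eq. (III.6) gives

$$
\lim_{M\to\infty}\ \sup_cF[Q]=F_*.\tag{III.7}
$$

Linear cross-correlations of exponentiated maps with galaxy templates are therefore asymptotically optimal. This holds for any cosmology and source population.

## IV. The Scale-Free Population

In this section $n$ is constant, $D=r$, and $\delta$ is homogeneous and isotropic with power spectrum $P(k)$. We do not assume that $\delta$ is Gaussian, and we do not use the Limber approximation. The divergent mean flux of an infinite volume is a constant and drops out of the statistics above.

Let $\rho=\sqrt{\mathcal E}$, and let $g(\rho)$ be its probability density when each merger is weighted by $\mathcal E$. We assume that $g$ is square integrable and that $\langle\mathcal E^2\rangle$ is finite. Define

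$$
m_1=\int\rho\,g\,d\rho=\frac{\langle\mathcal E^{3/2}\rangle}{\langle\mathcal E\rangle},\qquad
m_2=\int\rho^2g\,d\rho=\frac{\langle\mathcal E^2\rangle}{\langle\mathcal E\rangle},\qquad
n_{\rm eff}=n\frac{\langle\mathcal E\rangle^2}{\langle\mathcal E^2\rangle},\tag{IV.1}
$$

$$
\Pi=\int P(k)\,d\ln k,\qquad P_{\max}=\sup_kP(k).\tag{IV.2}
$$

A hat denotes the unitary Fourier transform, so the mean square of $\int W\delta\,d^3x$ is $\int P|\hat W|^2d^3k$.

### A. The limit in closed form

Label each flux by $s=S^{-1/2}=r/\rho$. Changing variables from $r$ to $s$ gives

$$
d\nu_p=\omega n\langle\mathcal E\rangle m_1s^2ds,\qquad
h_p(s)=\int W_*(\mathbf x)\,\delta(s\mathbf x)\,d^3x,\qquad
W_*=\frac{1_p\,g(|\mathbf x|)}{\omega m_1|\mathbf x|},
$$

where $1_p$ is the indicator function of the pixel. Consequently

$$
\overline{h_p^2}=s^{-3}\int P(k/s)\,|\hat W_*(\mathbf k)|^2\,d^3k .
$$

In Eq. (III.1), the integral over $s$ is then $\int P(k/s)\,ds/s=\Pi$ for every $k$. The remaining integral over $\mathbf k$ is $\int W_*^2\,d^3x=\int g^2d\rho/(\omega m_1^2)$, by Parseval's theorem. Hence

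$$
\boxed{\ \bar F_*=N_{\rm pix}\,\Gamma\,n_{\rm eff}\,\Pi,\qquad\Gamma=\frac{m_2}{m_1}\int g^2\,d\rho\ }\tag{IV.3}
$$

Each pixel carries the same information, whatever its size or shape. The mechanism is the norm identity of the continuous wavelet transform [18], with flux playing the role of scale.

### B. Intensity maps with a flux cut

Suppose mergers with $S>s_c^{-2}$ are discarded, as in [10]. Let $G$ be the cumulative distribution of $g$. Then

$$
\partial_\beta\mathbb EX_p=n\langle\mathcal E\rangle\int W\delta\,d^3x,\qquad
W=1_p\frac{G(r/s_c)}{r^2},\qquad
\operatorname{Var}X_p=\frac{\omega n\langle\mathcal E\rangle m_1}{s_c}.\tag{IV.4}
$$

Write $W=1_p\,r^{-3/2}y(\ln r)$. Differentiating $G=r^{1/2}y$ gives $y'+y/2=r^{1/2}g(r/s_c)/s_c$. The function $y$ vanishes at both ends, because $G\le1$ and $G(\rho)^2\le\rho\int_0^\rho g^2$. Thus $\int yy'\,d\ln r=0$, and

$$
\int\left(y'^2+\tfrac14y^2\right)d\ln r=\frac1{s_c}\int g^2d\rho .
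$$

The left side, multiplied by $\omega$, equals $\|\Lambda W\|^2+\frac14\|W\|^2$, where $\Lambda=\mathbf x\cdot\nabla+\frac32$. The Fourier transform maps $\Lambda$ to $-\Lambda$, so it preserves this quantity. For each direction $\mathbf e$, set $Z_{\mathbf e}(v)=e^{3v/2}\hat W(e^v\mathbf e)$. Then

$$
\int d^2\mathbf e\int dv\left(|Z_{\mathbf e}'|^2+\tfrac14|Z_{\mathbf e}|^2\right)=\frac\omega{s_c}\int g^2d\rho,\tag{IV.5}
$$

while the mean square of $\int W\delta\,d^3x$ is $\int d^2\mathbf e\int dv\,P(e^v)|Z_{\mathbf e}|^2$.

The operator $-\partial_v^2+\frac14$ has Green's function $e^{-|v-v'|/2}$. As in the Birman–Schwinger argument, the supremum of $\int P|Z|^2\big/\int(|Z'|^2+\frac14|Z|^2)$ is therefore the norm of the operator with kernel

$$
\sqrt{P(e^v)}\;e^{-|v-v'|/2}\sqrt{P(e^{v'})}.
$$

This norm is at most the Hilbert–Schmidt norm, which we write as $\eta\Pi$. The mean square of $\int W\delta\,d^3x$ is thus at most $\eta\Pi\,\omega\int g^2d\rho/s_c$. Inserting this into Eqs. (II.5) and (IV.4) gives

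$$
\boxed{\ \bar F_{\text{flux cut}}\le\eta\,\bar F_*,\qquad
\eta^2=\iint\frac{P(k)P(k')}{\Pi^2}\,\frac{\min(k,k')}{\max(k,k')}\,d\ln k\,d\ln k'<1\ }\tag{IV.6}
$$

The threshold, the pixel geometry and the binary population have all cancelled.

### C. Distance cuts and other additive maps

For any additive map, the response is $n\int_p\langle w\rangle\,\delta\,d^3x$ and the variance is $n\int_p\langle w^2\rangle\,d^3x$. Bounding $P$ by $P_{\max}$ gives

$$
\bar F\le N_{\rm pix}\,nP_{\max}\frac{\int\langle w\rangle^2r^2dr}{\int\langle w^2\rangle\,r^2dr}\le N_{\rm pix}\,nP_{\max}.\tag{IV.7}
$$

For the distance cut of [7], $w=\mathcal E/r^2$ outside the cutoff. The ratio of integrals is then $\langle\mathcal E\rangle^2/\langle\mathcal E^2\rangle$, so

$$
\bar F_{\text{distance cut}}\le N_{\rm pix}\,n_{\rm eff}P_{\max}.\tag{IV.8}
$$

To compare this with Eq. (IV.3) we need a lower bound on $\Gamma$. Let $q$ be any function with $\int gq\ge0$, and let $q_+$ be its positive part. Since $g\ge0$, the Cauchy–Schwarz inequality gives

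$$
\int g^2\ge\frac{\left(\int gq\right)^2}{\int q_+^2}.\tag{IV.9}
$$

Choose

$$
q=\left(1-\frac\rho\lambda\right)\left(1+\sqrt5\,\frac\rho\lambda\right),\qquad
\lambda=\frac{\sqrt5\,m_2}{(\sqrt5-1)\,m_1}.
$$

The linear and quadratic terms cancel in $\int gq$, which therefore equals 1. Direct integration gives $\int_0^\infty q_+^2\,d\rho=\lambda(3+\sqrt5)/6$. It follows that

$$
\boxed{\ \Gamma\ge6-\frac{12}{\sqrt5}>0.633,\qquad
\bar F_{\text{distance cut}}\le\frac{P_{\max}}{0.633\,\Pi}\,\bar F_*\ }\tag{IV.10}
$$

The bound on $\Gamma$ is sharp, since $g\propto q_+$ gives equality and is a limit of admissible densities.

For narrow populations a different $q$ does better. Let $\varsigma^2=m_2-m_1^2$ and take $q=1-(\rho-m_1)^2/(5\varsigma^2)$. Equation (IV.9) then gives the Hodges–Lehmann inequality [19],

$$
\int g^2d\rho\ge\frac3{5\sqrt5\,\varsigma}.\tag{IV.11}
$$

## V. Estimates of the Background and of its Cross-correlation

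We use the Flagship cosmology, with $\Omega_{\rm m}=0.319$ and $H_0=67\ {\rm km\,s^{-1}Mpc^{-1}}$. Following [9], the local BBH, BNS and mixed-binary rates are 23.9, 105.5 and 32.0 ${\rm Gpc^{-3}yr^{-1}}$. Neutron stars have no spin and have masses uniform in $1.1$–$2.0\,M_\odot$. All numbers below follow from elementary quadrature.

### A. Total Energy Density

The sum over a galaxy catalogue is linear in the rates of its galaxies. For a fixed mass distribution, the monopole therefore depends on their star-formation histories only through $\mathcal R(z)$. For inspirals [20],

$$
\bar\Omega_{\rm GW}=\frac{8(\pi G)^{5/3}\langle\mathcal M^{5/3}\rangle f^{2/3}}{9c^2H_0^2}\int\frac{\mathcal R(z)\,dz}{(1+z)^{4/3}H(z)},\tag{V.1}
$$

where $G$ now denotes Newton's constant. For BNS, $\langle\mathcal M^{5/3}\rangle=1.637\,M_\odot^{5/3}$, which gives

$$
\bar\Omega_{\rm BNS}(65\ {\rm Hz})=6.77\times10^{-11}\int\frac{\mathcal R(z)}{\mathcal R^{\rm(local)}}\,\frac{H_0\,dz}{(1+z)^{4/3}H(z)}.
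$$

For a constant rate, the integral is 0.494 up to $z=1$ and 0.677 up to $z=3$.

The waveform used in [9] adds a factor $[1+\alpha_2(\pi GM_{\rm tot}f_{\rm s}/c^3)^{2/3}]^2$, where $f_{\rm s}=(1+z)f$ and $|\alpha_2|\le0.83$ for these binaries [21]. This factor exceeds 0.93 for $z\le1$ and 0.895 for $z\le3$. If $\mathcal R(z)\ge\mathcal R^{\rm(local)}$ up to a redshift $z_1$, then

$$
\bar\Omega_{\rm BNS}(65\ {\rm Hz})\ge
\begin{cases}3.1\times10^{-11},&z_1=1,\\[2pt]4.1\times10^{-11},&z_1=3.\end{cases}\tag{V.2}
$$

Yang et al. report $2.15\times10^{-11}$ at the same local rate. Their value requires the weighted mean rate over $z<3$ to be at most 0.53 of the local one. Treating star-formation histories galaxy by galaxy cannot produce this if the rate is correctly normalized and rises with redshift.

A possible cause is the ratio of present to past galaxy number density in the normalization, their Eq. (III.10). The local density is $0.223\ {\rm Mpc^{-3}}$, whereas the mean over the magnitude-limited catalogue is $0.033\ {\rm Mpc^{-3}}$. The ratio would then inflate the normalization integral and lower every rate. We have not checked this explanation against the catalogue, and Eq. (V.2) does not depend on it.

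Equation (V.1) also shows that the kernel is proportional to $\mathcal R(z)(1+z)^{-4/3}$. The best-fit Gaussian of [9] has centre 1.08 and width 0.27. Read literally, it would imply $\mathcal R(1.08)/\mathcal R(0)\approx8\times10^3$. This motivates measuring the kernel shell by shell.

### B. Detecting the Anisotropy

The bounds of Section IV depend only on the shape of $P$. We take $P\propto\kappa^{0.96}\,\mathcal T^2(\kappa)$, with $\kappa\simeq k/(0.114\ {\rm Mpc^{-1}})$ and the transfer function [22]

$$
\mathcal T=\frac{\ln(1+2.34\kappa)}{2.34\kappa}\left[1+3.89\kappa+(16.1\kappa)^2+(5.46\kappa)^3+(6.71\kappa)^4\right]^{-1/4}.
$$

**Table I.** The spectrum at $\kappa=0.1\times2^j$, normalized at $j=0$. Its maximum is 1.001.

| $j$ | −5 | −4 | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $P_j$ | .091 | .175 | .326 | .574 | .867 | 1 | .827 | .472 | .183 | .053 | .012 |

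Including the tails, $\sum P_j=4.68$, $\sum P_j^2=3.17$ and $\sum P_iP_j2^{-|i-j|}=7.90$. We apply the trapezoidal rule, subtracting $(\ln2/6)\sum P_j^2$ from the double sum to account for the kink at $k=k'$. This gives $\Pi/P_{\max}=3.24$ and $\eta=0.586$. For every scale-free population and every cut, therefore,

$$
\bar F_{\text{flux cut}}\le0.59\,\bar F_*,\qquad
\bar F_{\text{distance cut}}\le0.49\,\bar F_*.\tag{V.3}
$$

Since $\bar F_*\propto T$, the optimal estimator reaches a given significance at least 1.7 and 2.0 times sooner, respectively.

A stronger statement holds for the BNS background alone. In units where $\langle\mathcal E\rangle=1$, inclination contributes factors 1.148 and 1.409 to $m_1$ and $m_2$. The masses contribute 1.015 and 1.040. Thus $m_1=1.165$, $m_2=1.465$ and $\varsigma=0.328$. Equations (IV.3) and (IV.11) give

$$
\bar F_*\ge0.70\,N_{\rm pix}\,n\,\Pi>2.2\,N_{\rm pix}\,nP_{\max}.\tag{V.4}
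$$

By Eq. (IV.7), this is more than twice the information in any single additive map, even one whose weights use the true distances and masses.

The argument behind Eq. (IV.7) also applies with a spherical harmonic in place of $1_p$. It bounds the ratio of clustering power to shot noise by $nP_{\max}$ at every multipole. Take $P_{\max}\approx8\times10^4\,b^2\ {\rm Mpc^3}$, a bias $b=1.5$ and all three binary types. In the scale-free model, no additive map then becomes limited by cosmic variance in less than about 30 years.

### C. Reconstructing the Kernel

We now return to an expanding universe, with finite $M$ and white noise $N_{pp'}=\sigma^2\delta_{pp'}$. Write the mean number of mergers per steradian as $\tilde n(D)\,D^2dD$, and let $n_*=\sup\tilde n$.

Consider an intensity map with any cut and total pixel variance $V$. We express $V$ and $\sigma^2$ through two distances:

$$
V=\frac{\omega n_*\langle\mathcal E^2\rangle}{D_V},\qquad
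\sigma^2=\frac{\omega n_*\langle\mathcal E^2\rangle}{D_\sigma}.\tag{V.5}
$$

For constant $\tilde n$, no noise and a distance cut $D_c$, one has $D_V^{-1}=D_c^{-1}-D_{\max}^{-1}$, where $D_{\max}$ is the largest source distance.

Let $\beta$ be the amplitude of one thin shell at distance $D$, with the other shells held fixed. The response of a pixel is its excess number of mergers in the shell, multiplied by a response per merger. The first factor is the same for every map. Ratios of information are therefore independent of $\delta$.

For the intensity map, the response per merger is at most $\langle\mathcal E\rangle/D^2$. For the exponentiated map we choose $t=\tau D^2/m_2$, with $\tau$ a constant. The function $(1-e^{-y})/y$ is convex, so Jensen's inequality under the $\mathcal E$-weighted distribution gives

$$
\langle\psi_t\rangle\ge\frac{\langle\mathcal E\rangle}{m_2}\left(1-e^{-\tau}\right).
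$$

For the variance we use $\tilde n\le n_*$ and $m_1\le\sqrt{m_2}$. Changing the radial variable to $y=tS$ gives

$$
\int\psi_t^2\,d\nu_p\le c_0\,\omega n_*t^{3/2}\langle\mathcal E^{3/2}\rangle\le c_0\,\tau^{3/2}\mu,\qquad
\mu=\frac{\omega n_*D^3\langle\mathcal E\rangle}{m_2},
$$

$$
c_0=\frac12\int_0^\infty(1-e^{-y})^2y^{-5/2}dy=\frac{4\sqrt\pi}3\left(\sqrt2-1\right)=0.979 .
$$

The noise term in Eq. (III.5) is $t^2\sigma^2=\tau^2\mu D/D_\sigma$. Combining these results, a single exponentiated map improves on the intensity map by

$$
\boxed{\ \frac{F_{\rm exp}}{F_{\rm int}}\ge\frac D{D_V}\,\frac{(1-e^{-\tau})^2}{c_0\tau^{3/2}+\tau^2D/D_\sigma}\,\frac x{e^x-1},\qquad
x=\frac\mu M\left(c_0\tau^{3/2}+\frac{\tau^2D}{D_\sigma}\right)\ }\tag{V.6}
$$

The last factor is the cost of using segments of finite length. For $\tau=0.55$, the middle factor equals $(2.23+1.69D/D_\sigma)^{-1}$. With short segments and negligible noise, the gain is therefore at least $0.44\,D/D_V$ for every population.

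When $D\gg D_\sigma$, we can instead take $\tau=(D_\sigma/D)^{2/3}$. For short segments the bound then tends to $V/\sigma^2$, which corresponds to removing the shot noise and leaving the detector noise.

Without detector noise we may also let $t\to\infty$. The response per merger is then 1, and $\Sigma$ equals the mean count per pixel, $N_p\le\omega n_*D_{\max}^3/3$. Hence

$$
\frac{F_{\rm exp}}{F_{\rm int}}\ge3\,\frac{\langle\mathcal E^2\rangle}{\langle\mathcal E\rangle^2}\left(\frac D{D_{\max}}\right)^3\frac D{D_V}\,\frac x{e^x-1},\qquad x=\frac{N_p}M.\tag{V.7}
$$

In [9], BBH account for 0.148 of the local mergers and 0.72 of the energy density. We adopt these shares at all redshifts. Keeping only the BBH contribution to $\langle\mathcal E^2\rangle$ gives

$$
\frac{\langle\mathcal E^2\rangle}{\langle\mathcal E\rangle^2}\ge\frac{1.409\times0.72^2}{0.148}>4.9 .
$$

As an example, take constant $\tilde n$ out to $z=3$, for which the rate rises about threefold by $z=1$. The distances at $z=1,2,3$ are $D=3.83$, 6.40 and 8.22 Gpc. Three years of monthly maps with $\omega=10^{-3}$ sr, the pixel size of [10], give $x\le0.07$ in Eq. (V.6) at $z=1$. Table II lists the resulting gains for the two cutoff distances discussed in [7].

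**Table II.** Lower bounds on $F_{\rm exp}/F_{\rm int}$ for the kernel of one shell, without detector noise. The last two columns assume $M\gg N_p$.

| Cut $D_c$ | $z=1$, monthly maps, $\tau=0.55$ | $z=1$, $t\to\infty$ | $z=2$, $t\to\infty$ |
|---|---|---|---|
| 60 Mpc | 27 | 94 | 730 |
| 1 Gpc | 1.4 | 5.0 | 38 |

Moving the cut outward narrows the gap, but it erases the signal of all nearer shells. Exponentiation serves every shell from the same data, each with its own value of $t$.

## VI. Discussion and Conclusion

An intensity map uses one flux weighting for all distances. A mild cut leaves the noise dominated by nearby mergers, and a severe cut discards their clustering signal. Exponentiated segment maps avoid this compromise and asymptotically recover all the information on the cross-correlation that the maps contain. For a scale-free population, they improve on the optimally weighted estimator of [7] by a factor of at least 2.0 in observing time. They improve on flux-cut estimators of the type used in [10] by at least 1.7, however the threshold is tuned.

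These results have the following limits.

- **Cosmological evolution.** The factors 1.7 and 2.0 are proved for the scale-free model. About 87% of $\Pi$ comes from $0.001<k/{\rm Mpc^{-1}}<0.065$, so this model is a reasonable guide for multipoles $\ell\lesssim10$. For finer maps it overstates the available volume. Section III and Eqs. (V.6) and (V.7) hold in an expanding universe.
- **Segment length and noise.** Detector noise disappears from Eq. (III.7) only because the model (II.3) allows arbitrarily short segments. Signal durations and map-making limit $M$ in practice, and very short segments have non-Gaussian noise. Within the Gaussian model, Eq. (III.5) gives the result at finite $M$. We claim no practical gain when detector noise dominates, and we have not recomputed the network forecasts of [10].
- **Additional data.** The limit $F_*$ applies to maps in one frequency band at fixed resolution, with a known galaxy field. Resolved mergers with measured distances carry further information [23].

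The estimator needs only the segment maps, their noise covariance, a model of the binary population and a tomographic galaxy survey. A natural next step is to apply it to simulated third-generation maps built on the Flagship catalogue, with the *Euclid* selection function included.
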